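\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\E{\mathbb{E}\,}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\Id{\mathrm{Id}}
\def\enddef{\ensuremath{\hfill\diamond}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exact criteria for decompositions]{Exact criteria for decompositions of Gaussian and log-correlated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junnila, Saksman and Webb showed that two Gaussian fields on a domain in $\R^d$ can be coupled with a H\"older continuous difference if their covariances differ by a kernel in $H^{d+\varepsilon}_{loc}$. They asked what happens in the Besov scale. We show that $B^s_{p,q}$ regularity suffices exactly when $s>\max(d/2,2d/p)$. The optimal assumption is thus $d/2+\varepsilon$ derivatives in $L^4$.

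We then dispense with regularity assumptions. We give a necessary and sufficient condition on the covariances of two arbitrary Gaussian fields for such a coupling, Gaussian or not, to exist. When one of the fields is $\star$-scale invariant, we obtain an explicit criterion in terms of wavelet coefficients.

As applications, we find the Besov classes of log-correlated fields that admit each kind of decomposition, endpoints included. Some log-correlated fields with a H\"older continuous remainder are not the sum of a $\star$-scale invariant field and a continuous function. On the other hand, for a remainder in $H^d_{loc}$ the function can be taken to be a polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gaussian multiplicative chaos, introduced by Kahane \cite{Ka}, gives a meaning to the measure $e^{\beta X(x)}dx$ when $X$ is a log-correlated field on a domain $U\subset\R^d$. By this we mean a centred Gaussian field with covariance
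\begin{equation}\label{eq:cov}
C_X(x,y)=\log\frac1{|x-y|}+g(x,y),
\end{equation}
where $g$ is continuous. The finer results of the theory, such as those surveyed in \cite{Po}, are usually proved first for a $\star$-scale invariant field $Y$, which is built from independent self-similar layers. If $X=Y+G$ for a continuous function $G$, then the two chaos measures differ by a continuous density, and results for $Y$ carry over to $X$. In this article we determine exactly when such a decomposition exists with $G$ H\"older continuous.

The basic tool here is due to Junnila, Saksman and Webb \cite[Theorem A]{JSW}. It says that if the covariances of two Gaussian fields satisfy $C_1-C_2\in H^{d+\varepsilon}_{loc}(U\times U)$, then on each $V\Subset U$ the fields can be coupled so that they differ by a H\"older continuous Gaussian process. For $g\in H^{d+\varepsilon}_{loc}$ they also proved that $X$ is, near each point, the sum of an almost $\star$-scale invariant field and an \emph{independent} H\"older continuous field \cite[Theorem B]{JSW}. Aru, Jego and Junnila \cite{AJJ} extended the second result to all $V\Subset U$ for non-degenerate fields, under the same Sobolev assumption. These theorems underlie later work on critical and supercritical chaos \cite{Wo,La,BH}, and a version for smooth kernels is used in \cite{OV}. In \cite[Remark 3.5]{JSW} it is shown that $\varepsilon=0$ is not allowed for general fields, and the case of the Besov spaces $B^s_{p,q}$ is posed as an open question.

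Our first theorem answers this question. Throughout, $1\le p,q\le\infty$, $s\in\R$ and
\[
s_*:=\max\Big(\frac d2,\frac{2d}p\Big).
\]
Terminology and function spaces are recalled in Section \ref{sec:prelim}.

\medskip
\noindent{\bf Theorem A}\quad{\sl {\rm (i)} Let $s>s_*$, and let $X_1,X_2$ be Gaussian fields on $U$ with $C_1-C_2\in B^s_{p,q,loc}(U\times U)$. Then there is a Gaussian coupling in which almost surely $X_1-X_2\in C^\alpha_{loc}(U)$ for all $\alpha<(s-s_*)/2$.

{\rm (ii)} For every $s$ there are $V\Subset U$ and Gaussian fields $X_1,X_2$ with continuous covariances and $C_1-C_2\in B^s_{p,q,loc}$, such that in every coupling almost surely $X_1-X_2\notin C_{loc}^\alpha(V)$ for all $\alpha>\max(0,s-s_*)/2$. In particular, if $s\le s_*$, the difference is never H\"older continuous.}
\medskip

\noindent The best exponent is $p=4$: the spaces $B^{d/2+\varepsilon}_{4,\infty}$, $\varepsilon>0$, locally contain all the other admissible ones. For $p\le4$ the condition is just the one that makes $C_1-C_2$ H\"older continuous by the Sobolev embedding. Note also that the coupling in (i) lives on all of $U$.

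A regularity assumption can only be sufficient. Our second theorem gives a condition that is also necessary, with no hypothesis on the fields. It may be viewed as a Feldman--H\'ajek theorem modulo H\"older continuous functions.

\medskip
\noindent{\bf Theorem B}\quad{\sl Let $X_1,X_2$ be arbitrary Gaussian fields on a bounded open set $V$. Let $H$ be the Cameron--Martin space of the covariance $(C_1+C_2)/2$, and let $H^0$ be the closure in $H$ of its H\"older continuous elements. The fields can be coupled so that $X_1-X_2$ is almost surely H\"older continuous on $V$ if and only if
\begin{equation}\label{eq:B}
C_1-C_2=A+A^T+S+S^T,
\end{equation}
where $x\mapsto A(x,\cdot)$ is a H\"older continuous map $V\to H$, and $S$ lies in the Hilbert tensor product $H^0\otimes H$. The coupling can be chosen Gaussian if and only if \eqref{eq:B} holds with $S=0$.}
\medskip

In the case that matters for multiplicative chaos there is an explicit criterion. Fix a $\star$-scale invariant field $Y$ with a smooth seed covariance, as in Section \ref{sec:ref}. Let $(\theta_\lambda)_{\lambda\in\Lambda}$ be the Meyer wavelet basis, normalised in $L^\infty$, so that $\theta_\lambda$ lives at scale $2^{-|\lambda|}$. For $\chi\in C_c^\infty(U)$ expand
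\[
\chi(x)\chi(y)g(x,y)=\sum_{\lambda,\mu\in\Lambda}a_{\lambda\mu}\theta_\lambda(x)\theta_\mu(y).
\]
For a finite set $F\subset\Lambda$ let $a_F=(a_{\lambda\mu})_{\lambda,\mu\in F}$. If a symmetric matrix $b$ has eigenvalues $x_i$, put
\[
\Psi(b):=\sum_i\frac{x_i^2}{1+|x_i|}.
\]

\medskip
\noindent{\bf Theorem C}\quad{\sl Let $X$ be an arbitrary Gaussian field on $U$, and define the distribution $g$ by \eqref{eq:cov}.

{\rm (i)} For every $V\Subset U$ there is a coupling in which $X-Y$ is almost surely H\"older continuous on $V$, if and only if for every $\chi\in C_c^\infty(U)$ there are $\alpha>0$ and $c<\infty$ such that
\begin{equation}\label{eq:C}
\Psi(a_F)\le c\Big(1+\sum_{\lambda\in F}2^{-2\alpha|\lambda|}\Big)\qquad\text{for all finite }F\subset\Lambda.
\end{equation}
If this fails, then on some $V\Subset U$ the difference is almost surely not H\"older continuous, whatever the coupling.

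{\rm (ii)} The couplings can be chosen Gaussian if and only if \eqref{eq:C} holds without the term $1$.

{\rm (iii)} They can be chosen so that $X-Y$ is a random polynomial on $V$ if and only if \eqref{eq:C} holds without the sum. This is equivalent to $(\chi\otimes\chi)g\in H^{d/2}\otimes H^{d/2}$ for all $\chi\in C_c^\infty(U)$.}
\medskip

As an application we settle the Besov question within the class of log-correlated fields, for both decompositions of \cite{JSW}. Here the endpoint behaves differently from Theorem A.

\medskip
\noindent{\bf Theorem D}\quad{\sl Consider the class of log-correlated fields on $U$ with $g\in B^s_{p,q,loc}(U\times U)$.

{\rm (i)} Every field in the class can be coupled to $Y$ with a H\"older continuous difference, on each $V\Subset U$, if and only if $s>s_*$, or $s=s_*$ and $p,q\le2$. In the latter case, which includes $g\in H^d_{loc}$, the difference can be made a polynomial.

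{\rm (ii)} This can always be done by a Gaussian coupling if and only if $s>s_*$.

{\rm (iii)} If $s<s_*$, the class contains a field with H\"older continuous $g$ such that, for some $V\Subset U$, no coupling makes $X-Y$ continuous on $V$ with positive probability.

{\rm (iv)} Every field in the class is, near each point, the sum of an almost $\star$-scale invariant field and an independent H\"older continuous field, if and only if $s>\max(d,2d/p)$.}
\medskip

\noindent The sufficiency in (iv) is \cite[Theorem B]{JSW}; what we add is that it cannot be improved in the Besov scale. We do not determine for which $p,q$ a merely continuous difference is always possible when $s=s_*$.

Several classical ideas enter the proofs. The exponent $4$ comes from the dual form of Littlewood's $4/3$ inequality \cite{Li}. Condition \eqref{eq:C} is modelled on Varopoulos's description of the sums of a row-bounded and a column-bounded matrix \cite{Va}; see also \cite{DD}. Its sufficiency rests on the triangular coupling from Talagrand's proof of the Gaussian transport inequality \cite{Ta}. The non-Gaussian couplings come from Goldstein's maximal coupling \cite{Go}.

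Theorems A, B, C and D are proved in Sections \ref{sec:A}, \ref{sec:B}, \ref{sec:C} and \ref{sec:D} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian fields and couplings}

A \emph{Gaussian field} on an open set is a real centred Gaussian random distribution on it. We view its covariance both as a kernel and as a bilinear form on test functions, and write $K^T(x,y)=K(y,x)$. A coupling is \emph{Gaussian} if the coupled fields are jointly Gaussian. A function is \emph{H\"older continuous on $V$} if it is bounded and satisfies a uniform H\"older condition on $V$ with some positive exponent, which may be random.

The Cameron--Martin space $H$ of a field $X$ with covariance $C$ consists of the distributions $u$ such that $|\langle u,f\rangle|\le c\,C(f,f)^{1/2}$ for all test functions $f$. The least $c$ is the norm of $u$. The elements $Cf:=C(f,\cdot)$ are dense in $H$, and $\langle u,Cf\rangle_H=\langle u,f\rangle$. The map $Cf\mapsto\langle X,f\rangle$ extends to an isometry $u\mapsto\widetilde u$ from $H$ into $L^2(\P)$, and $X=\sum_n\widetilde e_ne_n$ for every orthonormal basis $(e_n)$ of $H$. See \cite{Bo} for these facts and for Fernique's theorem.

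We often \emph{glue} couplings. If $(\Xi,W)$ and $(\Xi',W')$ take values in standard Borel spaces, and $W,W'$ have the same law, then both pairs can be realised on one probability space with $W=W'$. One makes $\Xi$ and $\Xi'$ conditionally independent given $W$. If both pairs are Gaussian, so is the result; compare \cite[Lemma 3.3]{JSW}.

We shall use two elementary inequalities, valid for $x\ge-\frac12$ and for a centred Gaussian variable $\zeta$:
\begin{equation}\label{eq:elem}
x-\log(1+x)\le\min(x^2,|x|),\qquad \P(|\zeta|\le R)^2\,\E\zeta^2\le R^2.
\end{equation}

\subsection{Function spaces and wavelets}

We refer to \cite{Tr} for Besov spaces and their embeddings. We write $H^s=B^s_{2,2}$ and $C^\alpha=B^\alpha_{\infty,\infty}$. The subscript $loc$ means that the product with every test function lies in the space.

Let $\psi^0,\psi^1$ be Meyer's scaling function and wavelet. They are real Schwartz functions with compactly supported Fourier transforms, and $\widehat{\psi^1}$ vanishes near $0$. For $\lambda=(j,\nu,k)$ with $j\ge0$, $\nu\in\{0,1\}^d$ and $k\in\Z^d$, put
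\[
\theta_\lambda(x)=\prod_{i=1}^d\psi^{\nu_i}(2^jx_i-k_i).
\]
We call $|\lambda|:=j$ the level of $\lambda$ and $2^{-j}k$ its centre. Let $\Lambda$ be the set of indices with $\nu\ne0$ or $j=0$. The following facts are standard \cite{Me}. Every tempered distribution has the unique expansion $f=\sum_{\lambda\in\Lambda}f_\lambda\theta_\lambda$, where $f_\lambda=2^{d|\lambda|}\langle f,\theta_\lambda\rangle$, and
\begin{equation}\label{eq:wav}
\|f\|_{B^s_{p,q}(\R^d)}\asymp\Big\|\Big(2^{j(s-d/p)}\big\|(f_\lambda)_{|\lambda|=j}\big\|_{\ell^p}\Big)_{j\ge0}\Big\|_{\ell^q}.
\end{equation}
In particular $\|f\|_{H^{d/2}}^2\asymp\sum f_\lambda^2$ and $\|f\|_{C^\alpha}\asymp\sup2^{\alpha|\lambda|}|f_\lambda|$. The same holds on $\R^{2d}$, with $2d/p$ in place of $d/p$. The basis there consists of the products $\theta_\lambda\otimes\theta_\mu$ with $|\lambda|=|\mu|$ and at least one of $\lambda,\mu$ in $\Lambda$. We write $f_F=(f_\lambda)_{\lambda\in F}$, and $|f_F|$ for its Euclidean norm.

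We also use a second expansion of kernels. The \emph{wavelet matrix} of $K$ is
\[
[K]_{\lambda\mu}=2^{d(|\lambda|+|\mu|)}\langle K,\theta_\lambda\otimes\theta_\mu\rangle,\qquad\lambda,\mu\in\Lambda.
\]
Thus $[C_X]$ is the covariance matrix of $(X_\lambda)$, and the matrix $a$ of Theorem C is $[(\chi\otimes\chi)g]$. Taking tensor products in \eqref{eq:wav} gives
\begin{equation}\label{eq:tensor}
\|K\|^2_{H^{d/2+\alpha}\otimes H^{d/2}}\asymp\sum_{\lambda,\mu}2^{2\alpha|\lambda|}[K]_{\lambda\mu}^2,\qquad\alpha\ge0.
\end{equation}
The coefficients of a Schwartz function are summable. So a centred Gaussian sequence $(\zeta_\lambda)_{\lambda\in\Lambda}$ with bounded variances defines a Gaussian field $\sum\zeta_\lambda\theta_\lambda$.

\begin{lemma}\label{le:series}
Let $\beta>0$, and let $\zeta_\lambda$, $\lambda=(j,\nu,k)$, be jointly Gaussian centred variables with $\E\zeta_\lambda^2\le c2^{-2\beta|\lambda|}$. Then almost surely $\sum\zeta_\lambda\theta_\lambda\in C^\alpha_{loc}(\R^d)$ for all $\alpha<\beta$.
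\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, $|\zeta_\lambda|\le c'2^{-\beta j}(1+j+\log(1+|k|))^{1/2}$ with a random $c'<\infty$. As the wavelets decay rapidly, the derivatives of order $n$ of the sum over level $j$ are $O(2^{(n-\beta)j}\sqrt{1+j})$ on bounded sets. By interpolation, the local $C^\alpha$ norms of the levels are summable for $\alpha<\beta$.
\end{proof}

\subsection{The reference field}\label{sec:ref}

Fix a radial positive definite $k\in C_c^\infty(\R^d)$ with $k(0)=1$ and $\int k>0$. The $\star$-scale invariant field $Y$ is the stationary field on $\R^d$ with covariance
\[
C_Y(x,y)=\int_0^\infty k(e^u(x-y))\,du=\log\frac1{|x-y|}+g_Y(x,y).
\]
The function $g_Y$ is smooth, since it equals $\int_0^1(1-k(t(x-y)))\,dt/t$ up to a constant. We use the Fourier kernel $e^{-2\pi i\xi\cdot x}$ and let $\omega$ be the area of the unit sphere. The spectral density of $Y$ is
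\begin{equation}\label{eq:spec}
\widehat{C_Y}(\xi)=\frac1{\omega|\xi|^d}\int_{|z|\le|\xi|}\widehat k(z)\,dz\asymp(1+|\xi|)^{-d}.
\end{equation}
Hence $C_Y(f,f)\asymp\|f\|^2_{H^{-d/2}}$, and the Cameron--Martin space of $Y$ is $H^{d/2}(\R^d)$. Multiplication by $\chi\in C_c^\infty$ is bounded on $H^{-d/2}$. So \eqref{eq:wav} gives constants $c_0>0$ and $M=M(\chi)$ such that
\begin{equation}\label{eq:ell}
c_0\Id\le[C_Y]\le M\Id,\qquad[C_{\chi Y}]\le M\Id
\end{equation}
as quadratic forms on finitely supported sequences.

An \emph{almost $\star$-scale invariant} field $L$ has covariance $\int_0^\infty k_0(e^u(x-y))(1-e^{-\delta u})\,du$. Here $\delta>0$, and $k_0$ is radial, integrable, H\"older continuous and positive definite, with $k_0(0)=1$. This includes the fields produced by \cite[Theorem B]{JSW}.

\section{Decomposition under Besov regularity: Proof of Theorem A}\label{sec:A}

\subsection{Construction of the coupling}

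As in \cite{JSW}, we write $C_1-C_2$ as the difference of the covariances of two H\"older continuous fields. In place of the spectral decomposition used there, we split each level of the wavelet expansion into rows and columns. The next lemma is the dual form of the mixed norm inequality behind Littlewood's theorem \cite{Li}.

\begin{lemma}\label{le:LW}
Every matrix $b\in\ell^4(I\times I)$ can be written as $b=r+r'$, where all rows of $r$ and all columns of $r'$ have $\ell^2$ norm at most $\|b\|_{\ell^4}$.
\end{lemma}

\begin{proof}
Put $u_\lambda=\sum_\mu b_{\lambda\mu}^4$ and $v_\mu=\sum_\lambda b_{\lambda\mu}^4$. Assign the entry $b_{\lambda\mu}$ to $r$ if $u_\lambda\le v_\mu$, and to $r'$ otherwise. Since $\sum v_\mu=\|b\|_{\ell^4}^4$, a nonzero row $\lambda$ of $r$ has at most $\|b\|^4_{\ell^4}/u_\lambda$ nonzero entries. By Cauchy--Schwarz, $\sum_\mu r_{\lambda\mu}^2\le(\|b\|_{\ell^4}^4/u_\lambda)^{1/2}u_\lambda^{1/2}=\|b\|^2_{\ell^4}$. The columns of $r'$ are treated in the same way.
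\end{proof}

\begin{lemma}\label{le:fact}
Let $\tau>0$ and $K\in B^{d/2+\tau}_{4,\infty}(\R^{2d})$. There are jointly Gaussian fields $A,B$, almost surely in $C^\alpha_{loc}(\R^d)$ for all $\alpha<\tau/2$, such that $K(x,y)=\E A(x)B(y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:wav} on $\R^{2d}$ we have $K=\sum_j\sum_{|\lambda|=|\mu|=j}b^j_{\lambda\mu}\theta_\lambda\otimes\theta_\mu$ with $\|b^j\|_{\ell^4}\le c2^{-\tau j}$. Split $b^j=r^j+r'^j$ by Lemma \ref{le:LW}. Take independent standard Gaussians $\xi_\lambda,\xi'_\lambda$, and for $|\lambda|=j$ set
\[
\zeta_\lambda=2^{\tau j/2}\sum_{|\mu|=j} r^j_{\lambda\mu}\xi_\mu+2^{-\tau j/2}\xi'_\lambda,\qquad
\zeta'_\lambda=2^{-\tau j/2}\xi_\lambda+2^{\tau j/2}\sum_{|\mu|=j} r'^j_{\mu\lambda}\xi'_\mu.
\]
Both have variance $O(2^{-\tau j})$. Moreover $\E\zeta_\lambda\zeta'_\mu=b^j_{\lambda\mu}$ if $|\lambda|=|\mu|=j$, and different levels are independent. By Lemma \ref{le:series} we may take $A=\sum\zeta_\lambda\theta_\lambda$ and $B=\sum\zeta'_\lambda\theta_\lambda$.
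\end{proof}

\begin{proof}[Proof of Theorem A (i)]
Put $K=C_1-C_2$ and $\tau=s-s_*$. A compactly supported element of $B^s_{p,q}(\R^{2d})$ belongs to $B^{d/2+\tau}_{4,\infty}$. For $p\le4$ this is the Sobolev embedding, because $s-2d/p=\tau=(d/2+\tau)-2d/4$. For $p>4$ we have $s=d/2+\tau$, and we use the compact support.

Let $\chi_0=0$. Choose $\chi_n\in C_c^\infty(U)$, $n\ge1$, whose supports exhaust $U$, with $\chi_{n+1}=1$ near $\supp\chi_n$. Put $\chi_n^\pm=\chi_n\pm\chi_{n-1}$. Let $(A_n,B_n)$ be independent pairs given by Lemma \ref{le:fact} for the kernels $(\chi_{n+1}\otimes\chi_{n+1})K$. Take $\alpha_n\uparrow\tau/2$. By Fernique's theorem there are $\varepsilon_n>0$ with $\varepsilon_n^2\,\E\|\chi_n^+B_n\|_{C^{\alpha_n}}^2\le4^{-n}$. Define
\[
A=\sum_n\varepsilon_n^{-1}\chi_n^-A_n,\qquad B=\sum_n\varepsilon_n\chi_n^+B_n.
\]
The first sum is locally finite, and the second converges in $C^\alpha$ for all $\alpha<\tau/2$. The fields $G_\pm=(A\pm B)/2$ satisfy
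\[
C_{G_+}-C_{G_-}=\frac12\sum_n(\chi_n^-\otimes\chi_n^++\chi_n^+\otimes\chi_n^-)K=\sum_n(\chi_n\otimes\chi_n-\chi_{n-1}\otimes\chi_{n-1})K=K.
\]
So the independent sums $X_1+G_-$ and $X_2+G_+$ have the same law. Gluing them gives a Gaussian coupling with $X_1-X_2=G_+-G_-$.
\end{proof}

\subsection{Optimality}\label{sec:blocks}

All our counterexamples have the following form. Fix a closed cube $Q$, an open set $V$ with $Q\subset V\Subset U$, and $\chi\in C_c^\infty(V)$ equal to $1$ near $Q$. For $j\ge j_0$, with $j_0$ large, let $F_j\subset\Lambda$ consist of $m_j$ indices of level $j$ with centres in $Q$. Any $m_j$ up to a small multiple of $2^{dj}$ is possible. Given symmetric $F_j\times F_j$ matrices $b^j$ of operator norm at most $1$, put
\begin{equation}\label{eq:block}
K=\sum_{j\ge j_0}\sum_{\lambda,\mu\in F_j}b^j_{\lambda\mu}\theta_\lambda\otimes\theta_\mu.
\end{equation}
Then $[K]$ is block diagonal with blocks $b^j$. The $j$th term of $K$ is uniformly $O(\max|b^j_{\lambda\mu}|)$. By \eqref{eq:wav} on $\R^{2d}$,
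\begin{equation}\label{eq:blocknorm}
\|K\|_{B^s_{p,q}}\asymp\big\|\big(2^{j(s-2d/p)}\|b^j\|_{\ell^p}\big)_j\big\|_{\ell^q}.
\end{equation}
For $\lambda\in F_j$, each Schwartz seminorm of $(1-\chi)\theta_\lambda$ is $O(2^{-Nj})$ for all $N$. Consequently $K-(\chi\otimes\chi)K$ is a Schwartz function.

When $m$ is a power of $2$, let $\mathsf H_m$ be the normalised Sylvester--Hadamard matrix of order $m$. It is symmetric and orthogonal, with entries $\pm m^{-1/2}$, so that
\begin{equation}\label{eq:had}
\|\mathsf H_m\|_{\ell^p}=m^{2/p-1/2}.
\end{equation}
Its eigenvalues are $\pm1$, and at least half of them equal $1$. Whenever we use $\mathsf H_{m_j}$, the number $m_j$ is a power of $2$.

\begin{proof}[Proof of Theorem A (ii)]
We may assume $\tau=s-s_*\ge0$. Put $\delta_j=j^{-2}2^{-\tau j}$. Take $m_j=1$ if $p\le4$, and $m_j\asymp2^{dj}$ if $p>4$. Let $C_1$ and $C_2$ be the kernels \eqref{eq:block} with blocks $\delta_j(\Id+\mathsf H_{m_j})/2$ and $\delta_j(\Id-\mathsf H_{m_j})/2$. They are continuous covariances on $\R^d$. By \eqref{eq:blocknorm} and \eqref{eq:had}, $C_1-C_2\in B^s_{p,1}$.

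By gluing, a coupling of the restrictions to $U$ extends to a coupling of the fields on $\R^d$. The vectors $(X_1)_{F_j}$ and $(X_2)_{F_j}$ lie in orthogonal subspaces, so in any coupling
\[
|(X_1-X_2)_{F_j}|^2\ge|(X_1)_{F_j}|^2.
\]
The right-hand sides are independent. Each is $\delta_j$ times a chi-squared variable with at least $m_j/2$ degrees of freedom. So almost surely they exceed $\delta_jm_j/4$ infinitely often, and for these $j$ some coefficient of $X_1-X_2$ at level $j$ is at least $\sqrt{\delta_j}/2$ in modulus. Thus $X_1-X_2\notin C^\alpha(\R^d)$ for $\alpha>\tau/2$. Since $(1-\chi)X_i$ is almost surely a Schwartz function, also $\chi(X_1-X_2)\notin C^\alpha$.
\end{proof}

\section{Arbitrary pairs of Gaussian fields: Proof of Theorem B}\label{sec:B}

The first step shows that a random Cameron--Martin shift can be pushed into any dense subspace, if one gives up joint Gaussianity.

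\begin{lemma}\label{le:remove}
Let $X$ be a Gaussian field with Cameron--Martin space $H$, and let $\mathcal D\subset H$ be a linear subspace. Let $h$ be a centred random element of the closure $\overline{\mathcal D}$, jointly Gaussian with $X$, such that $\E\|h\|_H^2<\infty$. Then on an extension of the probability space there is a copy $X'$ of $X$ with $X+h-X'\in\mathcal D$ almost surely.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(e_n)_{n\ge1}$ of $\overline{\mathcal D}$ contained in $\mathcal D$, and complete it by vectors $(e_n)_{n\le0}$ to a basis of $H$. Either family may be finite. Write $X=\sum\xi_ne_n$ and $h=\sum h_ne_n$, and put $\eta_n=\xi_n+h_n$. Let $\pi_N$ be the projection that deletes the coordinates $1,\dots,N$.

We have $h_n=0$ for $n\le0$, and $\varepsilon_N:=\sum_{n>N}\E h_n^2\to0$. The covariance of $\pi_N\eta$ is $\Id+S_N$, where $S_N$ has entries $\E(h_n\xi_m+\xi_nh_m+h_nh_m)$. Bessel's inequality gives $\|S_N\|_{HS}\le2\sqrt{\varepsilon_N}+\varepsilon_N$. For a finite symmetric matrix $S$ with $\|S\|_{HS}\le1/2$, the relative entropy of $N(0,\Id+S)$ with respect to $N(0,\Id)$ is
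\[
\tfrac12\big(\tr S-\log\det(\Id+S)\big)\le\tfrac12\|S\|_{HS}^2,
\]
by \eqref{eq:elem}. Applying Pinsker's inequality to finite-dimensional marginals, we see that the total variation distance $t_N$ between the laws of $\pi_N\eta$ and $\pi_N\xi$ tends to $0$.

We now use Goldstein's construction \cite{Go}. Start with the laws of $\eta$ and $\xi$. At step $N$, take the minimum of the images under $\pi_N$ of the two measures that remain. Remove from each measure a part having this image, and glue the two parts along $\pi_N$. The removed parts have equal images under all later projections as well. Hence the mass left after step $N$ is exactly $t_N$.

Summing over all steps, we obtain a coupling of $\eta$ with a copy $\xi'$ of $\xi$ in which almost surely $\pi_N\eta=\pi_N\xi'$ for some $N$. Put $X'=\sum\xi'_ne_n$. Then $X+h-X'$ is a finite linear combination of the $e_n$ with $n\ge1$.
\end{proof}

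\begin{proof}[Proof of Theorem B]
Write $C=(C_1+C_2)/2$ and $K=C_1-C_2$.

\smallskip\noindent\emph{Sufficiency.} Assume \eqref{eq:B}, and let $X$ be a field with covariance $C$. Write $S=\sum_nu_n\otimes e_n$, where $(e_n)$ is an orthonormal basis of $H$, $u_n\in H^0$ and $\sum\|u_n\|_H^2<\infty$. Define
\[
G(x)=\widetilde{A(x,\cdot)},\qquad h=\sum_n\widetilde e_nu_n,\qquad Z=\tfrac12(G+h).
\]
Since $\E(G(x)-G(y))^2\le c|x-y|^{2\alpha}$ for some $\alpha>0$, the process $G$ has a H\"older continuous version \cite[Theorem 1.3.5]{AT}. The cross-covariance of $Z$ and $X$ is $(A+S)/2$. Therefore
\[
C_{X+Z}=C+\tfrac12K+C_Z=C_1+C_Z,\qquad C_{X-Z}=C_2+C_Z.
\]
Let $(G',h')$ be a copy of $(G,h)$ independent of $X_1$. Then $X_1+(G'+h')/2$ has the law of $X+Z$. Gluing gives a Gaussian coupling with
\[
X_1=X+\tfrac12(h-h')+\tfrac12(G-G').
\]
Apply Lemma \ref{le:remove} to $(h-h')/2$, with $\mathcal D$ the space of H\"older continuous elements of $H$. This couples $X_1$ to a copy of $X$ with a H\"older continuous difference. The same argument applies to $X_2$, and we glue along the two copies of $X$. If $S=0$, the lemma is not needed and every step is Gaussian.

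\smallskip\noindent\emph{Necessity.} Suppose that $G=X_1-X_2$ is almost surely H\"older continuous. The events $\Omega_n=\{\|G\|_{C^{1/n}(V)}\le n\}$, $n\ge2$, then cover the probability space up to a null set. Fix one of them, $\Omega_*$, with probability $\varrho>0$.

As $C_i\le2C$, the map $Cf\mapsto\langle X_i,f\rangle$ extends to an operator $J_i:H\to L^2(\P)$ of norm at most $\sqrt2$, whose range is a Gaussian space. Its adjoint is $J_i^*\phi=\E[\phi X_i]$. Thus
\[
A(x,\cdot):=\frac1{2\varrho}(J_1+J_2)^*\big(\1_{\Omega_*}G(x)\big)
\]
is a H\"older continuous map $V\to H$. For $u,v\in H$ put $W(u,v)=(J_1u)(J_1v)-(J_2u)(J_2v)$. If $u=Cf$ and $v=Cf'$, then
\[
K(f,f')=\E W(u,v),\qquad(A+A^T)(f,f')=\varrho^{-1}\E[\1_{\Omega_*}W(u,v)].
\]
So $T:=K-A-A^T$ is given by the symmetric bilinear form
\[
t(u,v)=-\varrho^{-1}\Cov\big(\1_{\Omega_*},W(u,v)\big)
\]
on $H$.

Let $(e_n)$ be an orthonormal basis of $H$, and let $b$ be a finite symmetric matrix. The Gaussian vector $(J_ie_n)_n$ has covariance $\Gamma\le2\Id$. So $\sum b_{nm}(J_ie_n)(J_ie_m)$ has variance $2\tr(b\Gamma b\Gamma)\le8\|b\|_{HS}^2$. It follows that $|\sum b_{nm}t(e_n,e_m)|\le c\|b\|_{HS}$. Hence $T=\sum t(e_n,e_m)e_n\otimes e_m$ belongs to $H\otimes H$.

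Next let $u\in H$ be orthogonal to $H^0$. If $\phi$ is bounded and vanishes outside some $\Omega_n$, then $(J_1-J_2)^*\phi=\E[\phi G]$ is a H\"older continuous element of $H$. So $\E[\phi\,(J_1-J_2)u]=0$ for all such $\phi$, and therefore $J_1u=J_2u$ almost surely. Thus $t(u,v)=0$ whenever both $u$ and $v$ are orthogonal to $H^0$. If $\Pi$ is the orthogonal projection onto $H^0$, this says that $((\Id-\Pi)\otimes(\Id-\Pi))T=0$. Then
\[
S:=\big(\Pi\otimes(\Id-\Pi/2)\big)T\in H^0\otimes H
\]
satisfies $S+S^T=T$, which proves \eqref{eq:B}.

Finally, suppose that $G$ is Gaussian. The second inequality in \eqref{eq:elem} shows that $x\mapsto G(x)$ is a H\"older continuous map into $L^2(\P)$. We may then replace $\Omega_*$ by the whole probability space in the definition of $A$, and we get $T=0$.
\end{proof}

\begin{remark}
The space $H^0$ cannot be replaced by $H$. Take $X_1=2\xi f$ and $X_2=\xi f$, where $\xi$ is a standard Gaussian and $f$ is not H\"older continuous. Then $C_1-C_2\in H\otimes H$, but a H\"older continuous difference would force $X_1=X_2$. The term $S$ cannot be dropped either, by parts (i) and (ii) of Theorem D. \enddef
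\end{remark}

\section{The criterion for log-correlated fields: Proof of Theorem C}\label{sec:C}

The function $\Phi(x)=x^2/(1+|x|)$ is convex, and hence so is $\Psi(b)=\tr\Phi(b)$. For symmetric matrices $b,b'$ and $t>0$ we thus have
\begin{equation}\label{eq:Psi}
\Psi(tb)\le\max(t,t^2)\Psi(b),\qquad\Psi(b+b')\le2\Psi(b)+2\Psi(b'),\qquad\Psi(b)\le\|b\|_{HS}^2.
\end{equation}

\subsection{Couplings of Gaussian sequences}

The next lemma turns one inequality for each finite set of coordinates into a single coupling that is good in every coordinate. The coupling for a given ordering is Talagrand's \cite{Ta}. The choice of ordering is the greedy rule for polymatroids \cite{Ed}. A similar separation argument for couplings appears in \cite[Lemma 6.1]{Ru}.

\begin{lemma}\label{le:build}
Let $I$ be countable, $m\ge0$, and $w_\lambda\ge0$ for $\lambda\in I$. Let $b$ be a symmetric $I\times I$ matrix such that, for every finite $F\subset I$,
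\[
b_F\ge-\tfrac12\Id\qquad\text{and}\qquad2\Psi(b_F)\le m+\sum_{\lambda\in F}w_\lambda.
\]
Then there are jointly Gaussian centred sequences $\xi,\zeta$ with $\Cov(\xi)=\Id$, $\Cov(\xi+\zeta)=\Id+b$ and
\[
\sum_{\lambda\in I}(\E\zeta_\lambda^2-w_\lambda)_+\le m.
\]
\end{lemma}

\begin{proof}
It suffices to treat finite $I$. Indeed, each entry of the cross-covariance of $\xi$ and $\xi+\zeta$ is bounded in terms of the marginals, so a diagonal subsequence along an exhaustion of $I$ gives the general case.

The vectors $v=(\E\zeta_\lambda^2)_{\lambda\in I}$ that arise from Gaussian pairs with the two prescribed covariances form a compact convex set $\mathcal P$. Suppose that $\mathcal P$ misses the closed convex set $\mathcal Q=\{v\in\R^I:\sum(v_\lambda-w_\lambda)_+\le m\}$. Then there is $t\in\R^I$ with $\min_{\mathcal P}t\cdot v>\sup_{\mathcal Q}t\cdot v$. Since $\mathcal Q$ is stable under decreasing a coordinate, $t\ge0$. Label $I$ as $\{1,\dots,N\}$ so that $t_1\ge\dots\ge t_N$, and put $t_{N+1}=0$. Then $\sup_{\mathcal Q}t\cdot v\ge t\cdot w+mt_1$.

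Write $\Id+b=\Gamma\Gamma^T$ with $\Gamma$ lower triangular with positive diagonal, and take $\zeta=(\Gamma-\Id)\xi$. Let $\Gamma_n$ and $b_n$ be the upper left $n\times n$ blocks. By triangularity $\Gamma_n\Gamma_n^T=\Id+b_n$. Using $\log x\le x-1$ and \eqref{eq:elem}, we get
\begin{align*}
\sum_{i\le n}\E\zeta_i^2=\|\Gamma_n-\Id\|_{HS}^2&=\tr b_n-2\sum_{i\le n}(\Gamma_{ii}-1)\\
&\le\tr b_n-\log\det(\Id+b_n)\le2\Psi(b_n)\le m+\sum_{i\le n}w_i.
\end{align*}
For the corresponding $v\in\mathcal P$, summation by parts gives
\[
t\cdot(v-w)=\sum_{n=1}^N(t_n-t_{n+1})\sum_{i\le n}(v_i-w_i)\le mt_1.
\]
This contradicts the choice of $t$.
\end{proof}

The converse estimate holds for arbitrary couplings.

\begin{lemma}\label{le:obstruct}
Let $\xi\sim N(0,\Id)$ and $\xi'\sim N(0,\Id+b)$ be random vectors in $\R^n$, coupled in any way. Then $\Psi(b)\le4\,\E|\xi-\xi'|^2$. Moreover, if $\P(|\xi-\xi'|\le R)\ge\varrho>0$, then $\Psi(b)\le c(\varrho)(1+R^2)$, where $c(\varrho)$ depends only on $\varrho$.
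\end{lemma}

\begin{proof}
After a rotation, $\Id+b$ is diagonal with entries $\sigma_i^2$, where $\sigma_i\ge0$. Since $(\sqrt{1+x}+1)^2\le4(1+|x|)$ for $x\ge-1$, we have $\Psi(b)\le4\sum(\sigma_i-1)^2$. The first claim follows, because $\E(\xi_i-\xi'_i)^2\ge(\sigma_i-1)^2$.

For the second claim put $\varepsilon=\varrho/8$ and $\kappa=4/(\varepsilon\sqrt\varrho)$. Split the indices into $I=\{i:\sigma_i\le\kappa\}$ and its complement $J$. It is enough to bound
\[
D^2=\sum_{i\in I}(\sigma_i-1)^2\qquad\text{and}\qquad T^2=\sum_{i\in J}\sigma_i^2.
\]
In bounding either one we may assume that it is positive.

The function $f(z)=D^{-1}\sum_{i\in I}(\sigma_i-1)|z_i|$ is $1$-Lipschitz, and $\E f(\xi')-\E f(\xi)=\sqrt{2/\pi}\,D$. Both $f(\xi)$ and $f(\xi')$ have variance at most $\kappa^2$. So each is within $2\kappa/\sqrt\varrho$ of its mean outside an event of probability $\varrho/4$. These two events cannot cover $\{|\xi-\xi'|\le R\}$. Hence $\sqrt{2/\pi}\,D\le R+4\kappa/\sqrt\varrho$.

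As for $T$, we have
\[
\P(|\xi'_J|\le\varepsilon T)\le\sqrt e\;\E\exp\Big(-\frac{|\xi'_J|^2}{2\varepsilon^2T^2}\Big)=\sqrt e\prod_{i\in J}\Big(1+\frac{\sigma_i^2}{\varepsilon^2T^2}\Big)^{-1/2}\le\sqrt e\,\varepsilon\le\frac\varrho4.
\]
Since $T^2\ge\kappa^2|J|$, Chebyshev's inequality gives $\P(|\xi_J|>\varepsilon T/2)\le4/(\varepsilon\kappa)^2=\varrho/4$. As before we conclude that $\varepsilon T/2\le R$.
\end{proof}

\subsection{From sequences to fields}

We now prove a quantitative form of Theorem C.

\begin{proposition}\label{pr:main}
Let $X$ be a Gaussian field on $U$, let $\chi\in C_c^\infty(U)$, and put $b=[(\chi\otimes\chi)(C_X-C_Y)]$.

{\rm (i)} Suppose that $\chi=1$ on $V$, and that for some $m,c\ge0$ and $\alpha>0$
\[
\Psi(b_F)\le m+c\sum_{\lambda\in F}2^{-2\alpha|\lambda|}\qquad\text{for all finite }F\subset\Lambda.
\]
Then there is a coupling in which $X=Y+G+P$ on $V$, where $P$ is a random polynomial and $G$ is a Gaussian field lying in $C^\beta_{loc}(\R^d)$ for all $\beta<\alpha$. If $c=0$, one can take $G=0$. If $m=0$, one can take $P=0$ and the coupling Gaussian.

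{\rm (ii)} In any coupling, put $\Delta=\chi(X-Y)$. Then $\Psi(b_F)\le c'\,\E|\Delta_F|^2$, and $\P(|\Delta_F|\le R)\ge\varrho>0$ implies $\Psi(b_F)\le c'(\varrho)(1+R^2)$. The constants do not depend on $F$ or $R$.
\end{proposition}

\begin{proof}
(i) By \eqref{eq:ell}, $b=[C_{\chi X}]-[C_{\chi Y}]\ge-M\Id$. Put $\vartheta=c_0/(2M)\le1/2$. By \eqref{eq:Psi}, Lemma \ref{le:build} applies to $\vartheta b/c_0$, with $m$ and $c$ multiplied by a constant. Let $\xi,\zeta$ be the resulting sequences, and let $\xi''$ be an independent Gaussian sequence with covariance $[C_Y]-c_0\Id$. Set
\[
Y=\sum_\lambda(\sqrt{c_0}\,\xi_\lambda+\xi''_\lambda)\theta_\lambda,\qquad Z=\frac{\sqrt{c_0}}\vartheta\sum_\lambda\zeta_\lambda\theta_\lambda.
\]
Then $Y$ has the right law, and $[C_{Y+\vartheta Z}]=[C_Y]+\vartheta b$. Expanding the left-hand side and dividing by $\vartheta$, we find
\[
[C_{Y+Z}]=[C_Y]+b+(1-\vartheta)[C_Z].
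\]
On $V\times V$ this reads $C_{Y+Z}=C_X+(1-\vartheta)C_Z$. So, on $V$, the field $Y+Z$ has the law of $X+\sqrt{1-\vartheta}\,Z'$, where $Z'$ is a copy of $Z$ independent of $X$. Gluing gives a Gaussian coupling with
\[
X=Y+D\quad\text{on }V,\qquad D:=Z-\sqrt{1-\vartheta}\,Z'.
\]
The field $D$ is defined on $\R^d$, and $\E D_\lambda^2\le c_1(c2^{-2\alpha|\lambda|}+r_\lambda)$ with $r_\lambda\ge0$ and $\sum r_\lambda\le m$.

Let $h$ be the sum of the terms $D_\lambda\theta_\lambda$ with $r_\lambda>c2^{-2\alpha|\lambda|}$, and let $G=D-h$. Lemma \ref{le:series} gives the regularity of $G$, and $G=0$ if $c=0$. If $m=0$, then $h=0$ and we are done. In general $\E\|h\|_{H^{d/2}}^2<\infty$ by \eqref{eq:wav}.

Let $\mathcal D$ be the space of functions in $C_c^\infty(\R^d)$ that agree with a polynomial on $V$. It is dense in $H^{d/2}$. Indeed, $f\in C_c^\infty$ is approximated by $\chi P_n+(1-\chi)f$, where $P_n$ are polynomials converging to $f$ in $C^d$ norm near $\supp\chi$. Lemma \ref{le:remove} now gives a copy $Y'$ of $Y$ such that $Y+h-Y'$ is a polynomial on $V$. This proves (i), with $Y'$ in the role of $Y$.

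(ii) Add one and the same independent Gaussian vector, with covariance $M\Id-[C_{\chi Y}]_F$, to both $(\chi Y)_F$ and $(\chi X)_F$. After division by $\sqrt M$ the resulting vectors have laws $N(0,\Id)$ and $N(0,\Id+b_F/M)$, and they differ by $\Delta_F/\sqrt M$. Now use Lemma \ref{le:obstruct} and \eqref{eq:Psi}.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $K_0$ is a symmetric Schwartz kernel, then \eqref{eq:tensor} and \eqref{eq:Psi} give, for every $\alpha>0$,
\begin{equation}\label{eq:schwartz}
\Psi([K_0]_F)\le c(\alpha,K_0)\min\Big(1,\sum_{\lambda\in F}2^{-2\alpha|\lambda|}\Big).
\end{equation}
The matrices $a$ and $b$ differ by $[(\chi\otimes\chi)g_Y]$. By \eqref{eq:Psi} and \eqref{eq:schwartz}, each of the three forms of \eqref{eq:C} holds for $a$ if and only if it holds for $b$. Their sufficiency is therefore Proposition \ref{pr:main} (i).

For the necessity, fix $\chi$, take $V\Subset U$ containing $\supp\chi$, and put $\Delta=\chi(X-Y)$. Suppose that $X-Y$ is H\"older continuous on $V$ with positive probability. By \eqref{eq:wav} there are $\alpha,R,\varrho>0$ such that
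\[
\P\big(|\Delta_\lambda|\le R2^{-\alpha|\lambda|}\text{ for all }\lambda\in\Lambda\big)\ge\varrho.
\]
Proposition \ref{pr:main} (ii) now gives \eqref{eq:C}, which completes the proof of (i). If $X-Y$ is also Gaussian, then $\E\Delta_\lambda^2\le(R/\varrho)^22^{-2\alpha|\lambda|}$ by \eqref{eq:elem}. The first bound in Proposition \ref{pr:main} (ii) then gives \eqref{eq:C} without the term $1$, proving (ii).

If $X-Y$ is a polynomial on $V$, then $\Delta\in H^{d/2}$. So $\sum_\lambda\Delta_\lambda^2\le R^2$ with positive probability for some $R$, and $\Psi(b_F)$ is bounded. Finally, if $\Psi(a_F)$ is bounded, then so are the eigenvalues of the matrices $a_F$, and hence $\Psi(a_F)\asymp\|a_F\|^2_{HS}$. Together with \eqref{eq:Psi} and \eqref{eq:tensor}, this proves the equivalence in (iii).
\end{proof}

\begin{remark}
The proof identifies the best H\"older exponent. A difference in $C^\alpha$ near $\supp\chi$ forces \eqref{eq:C} with this $\alpha$, and \eqref{eq:C} gives every exponent below $\alpha$ on sets where $\chi=1$. It also shows that if the difference can be made $H^{d/2}_{loc}$ with positive probability, then it can be made a polynomial on smaller sets. When $a$ is a bounded operator on $\ell^2$, the left-hand side of \eqref{eq:C} may be replaced by $\sum_{\lambda,\mu\in F}a_{\lambda\mu}^2$. \enddef
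\end{remark}

\section{Sharp thresholds for log-correlated fields: Proof of Theorem D}\label{sec:D}

We begin with the positive statements. For $s>s_*$, parts (i) and (ii) follow from Theorem A, since $g_Y$ is smooth. If $s=s_*$ and $p,q\le2$, then $s=2d/p$ and
\[
B^s_{p,q}(\R^{2d})\subset H^d(\R^{2d})\subset H^{d/2}\otimes H^{d/2},
\]
so Theorem C (iii) applies. If $s>\max(d,2d/p)$, then $B^s_{p,q,loc}\subset H^{d+\varepsilon}_{loc}$ for some $\varepsilon>0$, and the decomposition in (iv) is given by \cite[Theorem B]{JSW}.

For the negative statements we use the notation of Section \ref{sec:blocks} and take
\[
C_X=C_Y+c_0K,
\]
with $K$ as in \eqref{eq:block}. This is a covariance, because $[C_Y]\ge c_0\Id$ and $[K]\ge-\Id$. If $K$ is continuous, then $X$ is log-correlated with $g=g_Y+c_0K$. The matrices $a$ and $b$ of Section \ref{sec:C} differ from $c_0[K]$ by wavelet matrices of Schwartz kernels. So by \eqref{eq:Psi} and \eqref{eq:schwartz} we may test the conditions of Theorem C on $[K]$.

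\begin{proof}[Proof of Theorem D (iii)]
Take $b^j=\mathsf H_{m_j}$ with $m_j\asymp2^{\kappa j}$ and $0<\kappa\le d$. By \eqref{eq:blocknorm} and \eqref{eq:had}, $K\in C^{\kappa/2}$, and $K\in B^s_{p,q}$ whenever
\[
s<\frac{2d}p-\kappa\Big(\frac2p-\frac12\Big).
\]
Since $s<s_*$, this holds with $\kappa=d$ if $p\ge4$, and with $\kappa$ small if $p<4$.

Suppose that in some coupling $X-Y$ is continuous on $V$ with probability $2\varrho>0$. On this event $\Delta=\chi(X-Y)$ is uniformly continuous, so $\max_{\lambda\in F_j}|\Delta_\lambda|\to0$. Hence for every $\varepsilon>0$ we have $\P(|\Delta_{F_j}|^2\le\varepsilon m_j)\ge\varrho$ for all large $j$. Since $\Psi(\mathsf H_{m_j})=m_j/2$, Proposition \ref{pr:main} (ii) gives $m_j\le c(1+\varepsilon m_j)$, with $c$ independent of $\varepsilon$ and $j$. This is impossible for small $\varepsilon$, because $m_j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem D (i) and (ii)]
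By (iii), only the case $s=s_*$ remains. Take $b^j=\delta_j\mathsf H_{m_j}$, with the following parameters.
\begin{enumerate}
\item If $p\ge4$, let $m_j\asymp2^{dj}$ and $\delta_j=j^{-2}$.
\item If $2<p<4$, let $m_j\asymp j^N$ with $N(2-4/p)\ge4$, and $\delta_j=j^{-2}m_j^{1/2-2/p}$.
\item If $p\le2<q$, let $m_j=1$ and $\delta_j=j^{-1/2}$.
\item If $p,q\le2$, let $m_j=1$ and $\delta_j=j^{-2}$.
\end{enumerate}
In each case $K\in B^{s_*}_{p,q}$ by \eqref{eq:blocknorm} and \eqref{eq:had}. In cases (1), (2) and (4) the kernel $K$ is continuous, since $\sum\delta_j<\infty$.

In case (3) write $F_j=\{\lambda_j\}$. Choose the centre of $\lambda_j$ within $O(2^{-j})$ of $x_0+(1/j,0,\dots,0)$, where $x_0$ is the midpoint of $Q$. The balls of radius $2^{-j/2}$ about these centres are disjoint for large $j$, and $\theta_{\lambda_j}=O(2^{-j})$ outside the $j$th ball. Hence $\sum_j|\theta_{\lambda_j}|$ is bounded. As $\delta_j\to0$, the series for $K$ converges uniformly, and $K$ is again continuous.

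In all four cases $\delta_j$ is bounded below by a power of $1/j$, and $\Psi(b^j)\asymp m_j\delta_j^2$. Thus, for every $\alpha>0$,
\[
\sum_{\lambda\in F_j}2^{-2\alpha|\lambda|}=o\big(\Psi(b^j)\big)\qquad\text{as }j\to\infty.
\]
Taking $F=F_j$ shows that the condition of Theorem C (ii) fails, which proves (ii). In cases (1)--(3) we also have $\sum_jm_j\delta_j^2=\infty$. Taking $F=\bigcup_{j\le J}F_j$ and letting $J\to\infty$ shows that \eqref{eq:C} fails, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem D (iv)]
We may assume $s=\max(d,2d/p)$. Let $x_0$ be the midpoint of $Q$. If $p\le2$, let $F_j$ consist of one index of level $j$ whose centre is nearest to $x_0$. If $p>2$, let it consist of all indices in $\Lambda$ of level $j$ with centre in $B(x_0,1/j)$, so that $m_j\asymp(2^j/j)^d$. Let all entries of $b^j$ equal $-\delta_j/m_j$, where $\delta_j=j^{-d-2}$. Then $\|b^j\|_{\ell^p}=\delta_jm_j^{2/p-1}$. So $K$ is continuous, and $K\in B^s_{p,1}$ by \eqref{eq:blocknorm}.

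Let $L$ be any almost $\star$-scale invariant field. We show that $C_X-C_L$ is not positive definite on any neighbourhood of $x_0$, which rules out an independent decomposition. The spectral density of $L$ is
\[
\widehat{C_L}(\xi)=\frac1{\omega|\xi|^d}\int_{|z|\le|\xi|}\widehat{k_0}(z)\Big(1-\frac{|z|^\delta}{|\xi|^\delta}\Big)dz.
\]
Here $\widehat{k_0}$ is a probability density. Its mass outside $B(0,R)$ decays like a power of $R$, since its characteristic function is H\"older continuous at $0$. Restricting the integral to $|z|\le|\xi|^{1/2}$ and comparing with \eqref{eq:spec}, we obtain $\varepsilon>0$ such that
\[
\widehat{C_Y}(\xi)-\widehat{C_L}(\xi)\le c|\xi|^{-d-\varepsilon}\qquad\text{for }|\xi|\ge1.
\]

Now put $f_j=m_j^{-1/2}2^{dj}\sum_{\lambda\in F_j}\theta_\lambda$. Then $K(f_j,f_j)=-\delta_j$ and $\|f_j\|_{L^2}^2=2^{dj}$, and $\widehat{f_j}$ is supported where $|\xi|\asymp2^j$. Therefore
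\[
(C_X-C_L)(f_j,f_j)\le-c_0j^{-d-2}+O(2^{-\varepsilon j}).
\]
Let $\varphi$ be any test function equal to $1$ near $x_0$. Each Schwartz seminorm of $(1-\varphi)f_j$ is $O(2^{-Nj})$ for all $N$, while those of $f_j$ grow at most like a power of $2^j$. So the same bound holds with $\varphi f_j$ in place of $f_j$, and its right-hand side is negative for large $j$.
\end{proof}

\begin{remark}
In the proof of (iii) take $\kappa=d$. Then $g\in C^{d/2}_{loc}$, and the argument even excludes $X-Y\in L^2(V)$, since by \eqref{eq:wav} this would also give $|\Delta_{F_j}|^2=o(m_j)$.

Part (iii) also bears on the hypothesis of \cite{Wo} that $g$ is the difference of the covariances of two continuous Gaussian fields. By gluing, this hypothesis yields a coupling with $X-Y$ continuous. It therefore fails for some log-correlated fields with H\"older continuous $g$. By the proof of Theorem A, it holds on every $V\Subset U$ as soon as $g\in B^s_{p,q,loc}$ with $s>s_*$. \enddef
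\end{remark}

\end{document}
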